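\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\triangleright}
\newcommand{\w}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}

\title{The exact strength of link invariants\\ from finite categorical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
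\maketitle

\begin{abstract}
Faria Martins and Picken attach a tangle invariant to a finite crossed module with a Reidemeister pair. We determine which pairs of functions give an invariant, and which invariants arise. The terms of the state sum are invariant under coloured cobordism, and together they classify coloured tangles up to cobordism. Every finite quotient of the rack or quandle homotopy invariant is realised, and every Reidemeister pair is an image of the Peiffer lifting of a finite 2-crossed module. For a connected quandle of type $t$, and away from the primes dividing $2t$, the terms determined by finite quotients of bounded order of the peripheral system are exactly the 2-cocycle weights. Finally, one fixed Reidemeister pair distinguishes arbitrarily many knots on which any prescribed finite list of Eisermann invariants and 2-cocycle invariants agree.
\end{abstract}

\section*{Introduction}

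Many computable invariants of a knot $K$ are obtained by colouring a diagram with the elements of a finite group or quandle, and giving each colouring a weight. For the 2-cocycle invariants of \cite{CJKLS} the weight is a sum over the crossings. Eisermann's invariant \cite{Ei} depends on a finite group $Q$ and an element $x\in Q$, and uses the meridian $m$ and longitude $l$ in the knot group $\pi_K$:
\[
\sum_{\rho\colon\pi_K\to Q,\ \rho(m)=x}\rho(l)\ \in\ \Z[Q].
\]
Every quandle 2-cocycle invariant of knots is a specialisation of these \cite{Ei}. A recent preprint of Biswas and Singh \cite{BiS} shows that, as $Q$ ranges over all finite groups, they distinguish all oriented knots. A third weight, due to Fenn, Rourke and Sanderson \cite{FRS1,FRS2}, is the cobordism class of the coloured diagram. It gives the rack and quandle homotopy invariants, from which all cocycle invariants with local coefficients can be derived \cite{No1,No2}.

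Faria Martins and Picken \cite{FP1,FP2} take their weights in a finite categorical group. They start from a crossed module $\partial\colon E\to G$ and a pair $\Phi$ of functions $G\times G\to E$, and form a state sum $I_\Phi$. Their main theorem gives sufficient conditions on $\Phi$ for $I_\Phi$ to be an isotopy invariant of tangles, or of framed tangles. They recover the 2-cocycle invariants and Eisermann's invariants, construct further pairs from 2-crossed modules, and find a lifting of one Eisermann invariant which is stronger than the invariant it lifts. This leaves two questions. Which invariants does the construction produce? Is any one of them out of reach of every finite list of Eisermann invariants?

Our main theorem (Theorem \ref{main}) answers the first question, and makes both the hypothesis and the conclusion of their theorem optimal. The Reidemeister equations on $\Phi$ are necessary, even for invariance on closed links, and the additional conditions imposed in the framed case are redundant. Each term of the state sum is invariant under coloured cobordism. No coarser relation is possible: two tangles coloured by a finite rack or quandle $X$ are cobordant precisely when no Reidemeister pair extending $X$ separates them. On links, $I_\Phi$ is a finite quotient of a homotopy invariant, and conversely every finite quotient of the homotopy invariant of $X$ is a sum of diagonal matrix elements of a single $I_\Phi$. Moreover the pairs coming from finite 2-crossed modules, which appear in \cite{FP1} as one class of examples, are universal.

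The proof organises the cobordism classes of coloured tangles into an infinite 2-crossed module, and shows that it has enough finite quotients (Section \ref{universal}). Coloured cobordism is taken from \cite{FRS1,FRS2}. Reading a Peiffer lifting as a braiding is also a known idea; see \cite{BG,CM}.

Section \ref{examples} treats the second question. Subsection \ref{cocycles} lists some invariants that are now seen to belong to the construction. In subsection \ref{eisermann} we consider a connected quandle of type $t$ and weights in a group of order prime to $2t$. We prove that such a weight is determined by the quotients of bounded order of $(\pi_K,m,l)$ if and only if it is a 2-cocycle weight (Theorem \ref{dichotomy}). The closest earlier result is Nosaka's decomposition of the homotopy invariant, away from $t$, into a 2-cocycle part and a Dijkgraaf--Witten part \cite{No2}. An example shows that our criterion fails at odd primes dividing $t$. We do not obtain a criterion at those primes or at $2$. In subsection \ref{separation} we answer the second question affirmatively: one fixed pair distinguishes arbitrarily many knots sharing all Eisermann invariants of groups up to any prescribed order (Theorem \ref{strict}).

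\section{Crossed modules, 2-crossed modules and racks}

\subsection{Crossed modules and categorical groups}

\begin{Definition}[Crossed module]
A crossed module $\Gc=(\partial\colon E\to G,\tr)$ consists of a homomorphism $\partial$ and a left action of $G$ on $E$ by automorphisms, with $\partial(g\tr e)=g\,\partial(e)g^{-1}$ and $\partial(e)\tr f=efe^{-1}$. It is finite if $E$ and $G$ are.
\end{Definition}

The categorical group $\C(\Gc)$ has object set $G$, and a morphism $e\colon u\to\partial(e)u$ for each $u\in G$ and $e\in E$. Composition is $f\circ e=fe$. The tensor product is multiplication on objects, and $1_u\otimes e\otimes 1_v=u\tr e$. The endomorphisms of any object are thus identified with $\ker\partial$, which is central in $E$.

Conversely \cite{BrS}, a strict monoidal groupoid whose objects form a group $G$ is of this form. One takes for $E$ the morphisms with source $1$, multiplied by $\otimes$, with $\partial$ the target and $g\tr e=1_g\otimes e\otimes 1_{g^{-1}}$.

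\subsection{2-crossed modules}

\begin{Definition}[2-crossed module \cite{Co}]\label{twocm}
A 2-crossed module consists of homomorphisms $L\xrightarrow{\de}F\xrightarrow{\ep}H$ with $\ep\de=1$, actions of $H$ on $L$ and $F$ by automorphisms, written ${}^h(\cdot)$, and a map $\{\,,\}\colon F\times F\to L$, the Peiffer lifting. The three maps are $H$-equivariant, $H$ acting on itself by conjugation. With $u*v={}^{\ep(u)}v$ and $u\tr'e=e\{\de e^{-1},u\}$, one requires:
\begin{enumerate}
\item[(P1)] $\de\{u,v\}=uvu^{-1}(u*v)^{-1}$;
\item[(P2)] $\{\de e,\de f\}=efe^{-1}f^{-1}$;
\item[(P3)] $\{\de e,u\}\{u,\de e\}=e\,({}^{\ep(u)}e)^{-1}$;
\item[(P4)] $\{uv,w\}=\{u,vwv^{-1}\}\;{}^{\ep(u)}\{v,w\}$;
\item[(P5)] $\{u,vw\}=\{u,v\}\,\big((u*v)\tr'\{u,w\}\big)$.
\end{enumerate}
\end{Definition}

In this situation $(\de\colon L\to F,\tr')$ is a crossed module.

\subsection{Racks and coloured tangles}

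A rack is a set $X$ with an operation $*$ such that each map $\ep(x)\colon y\mapsto x*y$ is bijective and $x*(y*z)=(x*y)*(x*z)$. It is a quandle if also $x*x=x$. The maps $\ep(x)$ generate a group $\Inn X$ of automorphisms of $X$, and $\ep(hx)=h\ep(x)h^{-1}$. We call $X$ connected if $\Inn X$ is transitive. The type of $X$ is the least $t>0$ with $\ep(x)^t=1$ for all $x$. All our racks are finite.

We work in two parallel settings. In the \emph{framed} setting $X$ is a rack and tangles have the blackboard framing. In the \emph{unframed} setting $X$ is a quandle and the first Reidemeister move is allowed. Tangles are oriented and are read from top to bottom, so $T$ is above $S$ in $S\circ T$. Diagrams are sliced into cups, caps and crossings of two downward strands.

The source and target of an $X$-coloured tangle are words in letters $x$, for a downward strand, and $x^*$, for an upward strand, with $x\in X$. A coloured positive crossing is a morphism
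\[
(x*y)\,x\longrightarrow x\,y,
\]
in which the strand coloured $x$ passes over. A coloured negative crossing is the inverse of one of these. In both cases we say that the crossing has \emph{label} $(x,y)$. Colourings are carried along uniquely by isotopies, keeping the colours at the ends.

\section{The 2-crossed module associated to a rack}\label{universal}

Fix one of the two settings and a rack or quandle $X$. Let $F$ be the free group on $X$ and put $H=\Inn X$. Extend $\ep$ to a surjection $F\to H$. The group $H$ acts on $F$, and we write $u*v={}^{\ep(u)}v$. A word represents an element of $F$, with $x^*$ read as $x^{-1}$.

\subsection{A categorical group of coloured tangles}

\begin{Definition}[Coloured cobordism]
Let $\D_X$ be the monoidal category of isotopy classes of $X$-coloured tangles, modulo the relations that make each cup inverse to the cap with the same coloured ends. These relations create or delete a small circle, or perform a saddle move on two oppositely directed arcs of the same colour. Coloured diagrams are \emph{cobordant} if they are equal in $\D_X$.
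\end{Definition}

All generators of $\D_X$ are invertible, so it is a groupoid. The endomorphisms of the empty word form an abelian group $\Omega=\Omega(X)$, the cobordism group of coloured links, which we usually write additively. The \emph{homotopy invariant} of a link $K$ is
\[
\Xi_X(K)=\sum_{c}[K,c]\in\Z[\Omega],
\]
summed over the $X$-colourings $c$ of $K$. The name comes from the identification of $\Omega$ with the second homotopy group of the rack space \cite{FRS1,FRS2}, or of the quandle space \cite{No1}. Our proofs do not use this identification.

\begin{Lemma}\label{closure}
If $D\colon\w\to\w$ has closure $\widehat D\in\Omega$, then $D=\widehat D\otimes1_\w$ in $\D_X$. Two words are joined by a crossingless morphism if and only if they are equal in $F$, and this morphism is then unique.
\end{Lemma}

\begin{proof}
Let $\w^*$ be the dual word, and let $\cap\colon\emptyset\to\w\w^*$ and $\cup=\cap^{-1}$ be the nested caps and cups. Then $\widehat D=\cup\circ(D\otimes1_{\w^*})\circ\cap$, so
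\[
D\otimes1_{\w^*}=\cap\circ\widehat D\circ\cup=\widehat D\otimes1_\w\otimes1_{\w^*}.
\]
The factor $1_{\w^*}$ can be cancelled, because $\w^*\w$ is isomorphic to the empty word.

Cups and caps delete and insert cancelling pairs of letters, which gives the existence statement. The closure of a crossingless endomorphism is a union of circles, which can be deleted starting with the innermost. Such an endomorphism is therefore an identity, and uniqueness follows.
\end{proof}

Identify words along the crossingless morphisms. By the lemma this does not change the sets of morphisms, and it yields a strict monoidal groupoid with object group $F$. This is the categorical group of a crossed module
\[
(\de\colon L\to F,\tr),\qquad \ker\de=\Omega .
\]
Cups and caps have become identities. Recolouring defines an action of $H$ on this crossed module. The two ends of a crossing have the same image in $H$, so $\ep\de=1$.

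\subsection{The Peiffer lifting}

For words $\w,\w'$ let $B(\w,\w')$ be the coloured diagram with target $\w\w'$ in which the parallel strands of $\w$ come from the top right and pass over those of $\w'$. Its source is $({}^{\ep(\w)}\w')\,\w$. Sliding tangles $S\colon\w_1\to\w_2$ and $T\colon\w_1'\to\w_2'$ through this diagram gives
\begin{equation}\label{natural}
(S\otimes T)\circ B(\w_1,\w_1')=B(\w_2,\w_2')\circ({}^hT\otimes S),\qquad h=\ep(\w_1)=\ep(\w_2).
\end{equation}
Taking $S$ and $T$ crossingless, we see that $B(\w,\w')$ defines an element $\{u,v\}\in L$ depending only on the classes $u,v\in F$ of $\w,\w'$. For $x,y\in X$ the element $\{x,y\}$ is the positive crossing with label $(x,y)$. In the unframed setting the first Reidemeister move gives $\{x,x\}=1$.

\begin{Proposition}\label{twocrossed}
With this lifting, $L\to F\to H$ is a 2-crossed module, and $\tr'=\tr$. Both $F$ and $H$ act trivially on $\Omega$.
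\end{Proposition}

\begin{proof}
Equivariance and (P1) hold by construction. Splitting one bundle of strands in two gives
\begin{align}
\{u,vw\}&=\{u,v\}\,\big((u*v)\tr\{u,w\}\big),\label{h1}\\
\{uv,w\}&=\big(u\tr\{v,w\}\big)\,\{u,v*w\}.\label{h2}
\end{align}
In \eqref{natural} take one of $S,T$ to be $e\colon1\to\de e$ and the other to be an identity. This gives
\begin{equation}\label{n}
\{\de e,v\}=e\,(v\tr e)^{-1},\qquad \{u,\de e\}=(u\tr e)\,({}^{\ep(u)}e)^{-1}.
\end{equation}
These imply $\tr'=\tr$, (P2) and (P3), and then \eqref{h1} is (P5). For (P4), put $e=\{v,w\}$ and $f={}^{\ep(u)}e$, so that $vwv^{-1}=\de(e)(v*w)$. By \eqref{h1}, \eqref{n} and \eqref{h2},
\[
\{u,vwv^{-1}\}=\{u,\de e\}\,f\{u,v*w\}f^{-1}=(u\tr e)\{u,v*w\}f^{-1}=\{uv,w\}f^{-1}.
\]
The last assertion is \eqref{n} with $\de e=1$.
\end{proof}

\subsection{Finite quotients}

The first lemma uses an argument of the kind introduced by Hall \cite{Ha}.

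\begin{Lemma}\label{separate}
The group $\Omega$ is finitely generated. For every subgroup $\Omega_0\subset\Omega$ of finite index there is an $F$-invariant subgroup $M\subset L$ of finite index with $M\cap\Omega=\Omega_0$.
\end{Lemma}

\begin{proof}
The subgroup $\de L$ of $F$ is free and $\Omega$ is central, so $L\cong\Omega\times\de L$. Hence $\Omega$ embeds in $L^{\rm ab}$. The latter is a module over $\Gamma=\coker\de$, generated by the finitely many crossings $\{x,y\}$. By (P1) the kernel $Z$ of $\Gamma\to H$ is central. It has finite index, so it is finitely generated. Thus $L^{\rm ab}$ is a finitely generated module over the finitely generated commutative ring $\Lambda=\Z[Z]$, which is Noetherian. The submodule $\Omega$ is then finitely generated. Since it has trivial action, it is finitely generated as a group.

Put $V=L^{\rm ab}/\Omega_0$, and let $0\neq v\in V$. Choose a maximal ideal $\mathfrak m$ of $\Lambda$ containing the annihilator of $v$. By Krull's intersection theorem, $v\notin\mathfrak m^jV$ for some $j$. The field $\Lambda/\mathfrak m$ is a finitely generated ring, hence finite, so $V/\mathfrak m^jV$ is finite. Intersect these submodules for the finitely many non-zero $v\in\Omega/\Omega_0$, and then intersect the finitely many $\Gamma$-translates of the result. We obtain a $\Gamma$-submodule of finite index which meets $\Omega/\Omega_0$ trivially. Let $M$ be its preimage in $L$.
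\end{proof}

\begin{Lemma}\label{finite}
Let $M\subset L$ be an $F$-invariant subgroup and $R\subset F$ a normal subgroup, both of finite index. There are normal subgroups $M'\subset M$ and $R'\subset R$ such that the structure of Proposition \ref{twocrossed} descends to a finite 2-crossed module
\[
L/M'\to F/R'\to H,
\]
the set $X$ embeds in $F/R'$, and $M'\cap\Omega=M\cap\Omega$.
\end{Lemma}

\begin{proof}
Intersecting $R$ with its $H$-translates and with the kernel of $F\to(\Z/2)^X$, we may assume that $R$ is $H$-invariant and that $X$ embeds in $F/R$. Put
\[
M'=\de^{-1}(R)\cap\bigcap_{h\in H}{}^hM .
\]
This subgroup has finite index and is invariant under $F$ and $H$. In particular it is normal. As $H$ acts trivially on $\Omega$, we have $M'\cap\Omega=M\cap\Omega$.

Write $u\sim u'$ if $u$ and $u'$ have the same images in $F/R$, in $H$ and in $\Aut(L/M')$, and if
\[
\{u,v\}\equiv\{u',v\},\qquad\{v,u\}\equiv\{v,u'\}\pmod{M'}\qquad\text{for all }v\in F.
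\]
This equivalence relation is $H$-invariant. By \eqref{h1} and \eqref{h2} it is compatible with multiplication. Its classes are therefore the cosets of an $H$-invariant normal subgroup $R'\subset R$.

By \eqref{h1} and induction on word length, the function $\{u,-\}$ modulo $M'$ is determined by $\ep(u)$ and the classes of $\{u,x^{\pm1}\}$, for $x\in X$. By \eqref{h2}, the function $\{-,u\}$ modulo $M'$ is determined by the classes of $\{x^{\pm1},{}^hu\}$, for $x\in X$ and $h\in H$. There are only finitely many possibilities for these data, so $R'$ has finite index.

If $e\in M'$, then $\de e$ lies in $R\cap\ker\ep$ and acts trivially on $L/M'$. By \eqref{n}, the elements $\{\de e,v\}$ and $\{v,\de e\}$ lie in $M'$. Thus $\de M'\subset R'$. All maps and actions now descend to the quotients, and the axioms, being identities, descend with them.
\end{proof}

\section{Reidemeister pairs and their state sums}

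\subsection{Colourings of tangle diagrams}

Let $\Gc=(\partial\colon E\to G,\tr)$ be a finite crossed module, and let $\Phi=(\psi,\phi)$ be an \emph{arbitrary} pair of functions $G\times G\to E$. Put
\[
x*y=\partial\psi(x,y)^{-1}\,xyx^{-1},\qquad x\mathbin{\bar*}y=x^{-1}\,\partial\phi(x,y)^{-1}\,yx .
\]
Following \cite{FP1}, a colouring of a diagram assigns elements of $G$ to its arcs, so that each positive or negative crossing, with over-arc $x$, has the ends of the respective morphism
\[
\psi(x,y)\colon(x*y)\,x\to x\,y,\qquad\phi(x,y)\colon x\,(x\mathbin{\bar*}y)\to y\,x .
\]
Its \emph{evaluation} is the morphism of $\C(\Gc)$ obtained by using these morphisms at the crossings and identities at the cups and caps. A $G$-enhanced tangle is a tangle with prescribed colours $\w$ and $\w'$ at its top and bottom. The state sum $\langle\w|I_\Phi(D)|\w'\rangle$ is the formal sum of the evaluations of the colourings with those ends. For a link it lies in $\Z[\ker\partial]$.

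The Reidemeister equations are the following, for all $x,y,z\in G$:
\begin{gather}
\psi(x,x)=1,\tag{R1}\\
\phi(x,y)\,\psi(x,x\mathbin{\bar*}y)=1,\tag{R2}\\
\begin{aligned}
&\psi(x,y)\,\big((x*y)\tr\psi(x,z)\big)\,\psi(x*y,x*z)\\
&\qquad=\big(x\tr\psi(y,z)\big)\,\psi(x,y*z)\,\big((x*(y*z))\tr\psi(x,y)\big).
\end{aligned}\tag{R3}
\end{gather}
The two sides of (R3) are the evaluations of the braids $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ with target $xyz$. As noted in \cite{FP1}, in the presence of (R2) this is equivalent to the corresponding equation for $\phi$.

\begin{Definition}[Reidemeister pair \cite{FP1}]\label{pair}
An unframed Reidemeister pair is a pair satisfying (R1), (R2) and (R3). A framed Reidemeister pair satisfies (R2), (R3) and two further conditions: for each $z\in G$ the equation $\partial\phi(x,z)\,x=z$ has a unique solution $x=f(z)$, and $f$ is inverse to $x\mapsto\partial\psi(x,x)^{-1}x$.
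\end{Definition}

\begin{Theorem}[Faria Martins--Picken \cite{FP1,FP2}]\label{FP}
For a framed (respectively unframed) Reidemeister pair, $I_\Phi$ is an invariant of framed (respectively unframed) $G$-enhanced tangles. More precisely, as their proof shows, each move on diagrams induces a bijection of colourings which changes no colour outside the move and preserves evaluations.
\end{Theorem}

It is also shown in \cite{FP1} that, for a finite 2-crossed module, $\psi(u,v)=\{u,v\}$ and $\phi(u,v)=u\tr'\{u^{-1},v\}$ form a framed Reidemeister pair. We call it the \emph{Peiffer pair}. By (P1), its operation $*$ is that of Definition \ref{twocm}.

\begin{Lemma}\label{rack}
If $\Phi$ satisfies {\rm(R2)} and {\rm(R3)}, then $(G,*)$ is a rack and $\Phi$ is a framed Reidemeister pair, whose colourings are the rack colourings. If {\rm(R1)} also holds, then $(G,*)$ is a quandle.
\end{Lemma}

\begin{proof}
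Applying $\partial$ to (R2) gives $x*(x\mathbin{\bar*}y)=y$. As $G$ is finite, $x*-$ and $x\mathbin{\bar*}-$ are inverse bijections, and (R2) reads
\begin{equation}\label{inverse}
\phi(x,x*y)=\psi(x,y)^{-1}.
\end{equation}
Applying $\partial$ to (R3) gives self-distributivity, and applying it to (R1) gives $x*x=x$.

Put $\kappa(x)=x*x=\partial\psi(x,x)^{-1}x$. Since $\ep(\kappa x)=\ep(x)$, we have $x=\ep(\kappa x)^{-1}(\kappa x)$, so $\kappa$ is a bijection; this is Nelson's lemma \cite{Ne}. The equation $\partial\phi(x,z)\,x=z$ says that $x\mathbin{\bar*}z=x$, that is, $z=\kappa(x)$. So the two further conditions hold, with $f=\kappa^{-1}$.
\end{proof}

\begin{Lemma}\label{unframe}
For every framed Reidemeister pair $(\psi,\phi)$ there is an unframed pair $(\psi',\phi')$ on the same crossed module such that $\psi'(x,y)=\psi(x,y)$ whenever $\psi(y,y)=1$.
\end{Lemma}

\begin{proof}
Closing the right-hand ends of a positive crossing gives a positive kink, with evaluation $\psi(y,y)\colon\kappa(y)\to y$. Let $C$ be a positive crossing with the inverse kink inserted at the lower end of the under-strand. It has a unique colouring with target $x\,\kappa(y)$, and we define $\psi'$ to be the evaluation of that colouring:
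\[
\psi'(x,\kappa y)=\big(x\tr\psi(y,y)\big)^{-1}\psi(x,y).
\]
The new operation is $x*'y=x*\kappa^{-1}(y)$. It is bijective in $y$, so \eqref{inverse} defines a function $\phi'$ satisfying (R2).

Replace every crossing of $\sigma_1\sigma_2\sigma_1$ and of $\sigma_2\sigma_1\sigma_2$ by $C$. In both diagrams the upper, middle and lower strands acquire $0$, $1$ and $2$ negative kinks. The diagrams are thus framed isotopic, and Theorem \ref{FP} gives (R3) for $\psi'$. Closing the right-hand ends of $C$ gives a diagram framed isotopic to a straight strand, which proves (R1). Finally, $\psi(y,y)=1$ implies $\kappa(y)=y$, and hence $\psi'(x,y)=\psi(x,y)$.
\end{proof}

\subsection{The main theorem}

Say that a Reidemeister pair \emph{extends} a rack $X$ if $X$ is embedded in $(G,*)$ as a subrack which is a union of $\Inn(G,*)$-orbits. Such a pair evaluates all $X$-coloured diagrams.

\begin{Theorem}\label{main}
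The following hold in the framed setting, and also in the unframed setting with the changes in brackets. All crossed modules are finite.
\begin{enumerate}
\item[\rm(a)] For an arbitrary pair of functions $\Phi$, the following are equivalent: $I_\Phi$ is an invariant of links; $I_\Phi$ is an invariant of $G$-enhanced tangles; $\Phi$ satisfies {\rm(R2)} and {\rm(R3)} {\rm[}and {\rm(R1)]}.
\item[\rm(b)] In that case $X=(G,*)$ is a rack {\rm[}quandle{\rm]}, and the evaluation of a coloured tangle depends only on its cobordism class. On links, $I_\Phi=\theta(\Xi_X)$ for a homomorphism $\theta$ from $\Omega(X)$ to the $G$-invariant part of $\ker\partial$.
\item[\rm(c)] Conversely, let $X$ be any finite rack {\rm[}quandle{\rm]} and $\theta\colon\Omega(X)\to A$ any surjection onto a finite group. There is a Reidemeister pair $\Phi$ extending $X$, with $A\subset\ker\partial$, for which every $X$-coloured link $(K,c)$ evaluates to $\theta[K,c]$. For every braid $\beta$ on $k$ strands,
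\[
\theta\big(\Xi_X(\widehat\beta)\big)=\sum_{\w\in X^k}\langle\w|I_\Phi(\beta)|\w\rangle .
\]
In the framed setting $\Phi$ can be taken to be a Peiffer pair.
\item[\rm(d)] Two $X$-coloured tangles with the same source and target are cobordant if and only if they have the same evaluation for every Reidemeister pair extending $X$.
\item[\rm(e)] For every Reidemeister pair $(\psi,\phi)$ on $\Gc$ there are a finite 2-crossed module $\bar L\to\bar F\to H$, an embedding of racks $i\colon(G,*)\to\bar F$, and a morphism of crossed modules from $\bar L\to\bar F$ to $\Gc$ which sends $i(x)$ to $x$ and $\{i(x),i(y)\}$ to $\psi(x,y)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By Lemma \ref{rack} and Theorem \ref{FP}, the equations imply invariance on tangles, and hence on links. Suppose conversely that $I_\Phi$ is an invariant of links. For a braid word $\beta$ on $k$ strands, each target $\w\in G^k$ extends to a unique colouring. Call its source $\beta(\w)$ and its evaluation $e_\beta(\w)$. Closing the braid on the right, we have
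\[
I_\Phi(\widehat\beta)=\sum_{\w\,:\,\beta(\w)=\w}e_\beta(\w).
\]
If $\beta$ represents the trivial braid, this formal sum must equal $|G|^k\cdot1$. Hence $\beta(\w)=\w$ and $e_\beta(\w)=1$ for every $\w$.

A positive crossing placed above a negative one now gives (R2), and therefore \eqref{inverse}. The word $(\sigma_1\sigma_2\sigma_1)(\sigma_2\sigma_1\sigma_2)^{-1}$ then gives (R3). In the unframed setting the closure of a single positive crossing is an unknot, so $\sum_{x*x=x}\psi(x,x)=|G|\cdot1$. This forces (R1).

(b) By Lemma \ref{rack} and Theorem \ref{FP}, evaluation is a strict monoidal functor on $X$-coloured tangles. It sends cups and caps to identities. It therefore factors through $\D_X$, and through the identification of words equal in $F$. The result is a morphism of crossed modules
\begin{equation}\label{morphism}
(L\to F)\longrightarrow(E\to G),\qquad x\mapsto x,\quad\{x,y\}\mapsto\psi(x,y).
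\end{equation}
Let $\theta$ be its restriction to $\Omega$. The image of $\theta$ is fixed by $G$, since $F$ maps onto $G$ and acts trivially on $\Omega$.

(c) Apply Lemma \ref{separate} to $\Omega_0=\ker\theta$, and then Lemma \ref{finite} with $R=F$. We obtain a finite 2-crossed module $\bar L\to\bar F\to H$ in which $X$ is an $H$-invariant subset of $\bar F$, and the image of $\Omega$ in $\bar L$ is $\Omega/\Omega_0=A$. Its Peiffer pair extends $X$. The evaluation of an $X$-coloured diagram is the image in $\bar L$ of its class in $L$, because this is true for crossings, cups and caps. In the unframed setting $\{x,x\}=1$ for $x\in X$, so Lemma \ref{unframe} gives an unframed pair which extends $X$ and has the same evaluations on $X$-coloured diagrams. A colouring of a braid with target in $X^k$ takes all its values in $X$, and the displayed formula follows from Lemma \ref{closure}.

(d) One implication follows from (b). If $S$ and $T$ have the same ends and are not cobordant, Lemma \ref{closure} applied to $S\circ T^{-1}$ gives $S=\xi\otimes T$ with $0\ne\xi\in\Omega$. As $\Omega$ is a finitely generated abelian group, $\theta(\xi)\neq0$ for some finite quotient $\theta$. The pair given by (c) separates $S$ from $T$.

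(e) Apply Lemma \ref{finite} to the kernels $M\subset L$ and $R\subset F$ of \eqref{morphism}. That morphism factors through $L/M'\to F/R'$.
\end{proof}

\section{Examples}\label{examples}

From now on we work in the unframed setting unless we say otherwise. By Theorem \ref{main}, the evaluations of $X$-coloured links by Reidemeister pairs are exactly the homomorphisms from $\Omega(X)$ to finite abelian groups. We call such a homomorphism a \emph{weight}.

\subsection{Examples derived from quandle cocycles}\label{cocycles}

\begin{Example}\label{twisted}
Let $A$ be a finite abelian group with an automorphism $T$. A map $\alpha\colon X\times X\to A$ is a twisted 2-cocycle \cite{CES} if
\begin{equation}\label{extension}
(x,s)*(y,s')=\big(x*y,\ (1-T)s+Ts'+\alpha(x,y)\big)
\end{equation}
makes $X\times A$ a quandle. For a coloured diagram put $\theta_\alpha=\sum\pm T^j\alpha(x,y)$. The sum is over the crossings, with sign $\pm$ and label $(x,y)$, and $j$ is the number of downward strands minus the number of upward strands to the left of the crossing. This sum is an isotopy invariant \cite{CES}. It is additive and is unaffected by circles and saddles, so it is a weight.

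For $T=1$ we obtain the ordinary 2-cocycles of \cite{CJKLS}, defined by
\begin{equation}\label{cocycle}
\alpha(x,x)=0,\qquad\alpha(x,z)+\alpha(x*y,x*z)=\alpha(y,z)+\alpha(x,y*z).
\end{equation}
We reserve the term \emph{2-cocycle weight} for this case.
\end{Example}

\begin{Example}
Shadow 3-cocycle invariants, and more generally cocycle invariants with local coefficients, are obtained from homomorphisms on $\Omega(X)$ \cite[\S2]{No1}. When the coefficients are finite, they therefore come from Reidemeister pairs. If $X$ is connected then $\Omega(X)$ is itself finite \cite{No1}, so a single Reidemeister pair computes the whole of $\Xi_X$.
\end{Example}

\subsection{Relation with the Eisermann invariants}\label{eisermann}

\subsubsection{Knots with the same small quotients}

Cut a knot $K$ open at a base point to obtain a string knot, oriented downwards. Let $m,l\in\pi_K$ be the meridian and the preferred longitude at that point. Let $Y$ be a finite quandle and $y\in Y$. The colourings of the string knot with bottom colour $y$ correspond bijectively to the homomorphisms $\rho\colon\pi_K\to\Inn Y$ with $\rho(m)=\ep(y)$, and the top colour is $\rho(l)y$; see \cite{Ei}. Here $\rho$ sends the Wirtinger generator of an arc coloured $y'$ to $\ep(y')$, and the colours are recovered by applying the partial longitudes to $y$. For a rack and a knot with framing $f$, the same holds with $lm^f$ in place of $l$.

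Let $\pi_K^{[n]}$ be the quotient of $\pi_K$ by the intersection of its normal subgroups of index at most $n$. This is a finite group of exponent dividing $n!$.

\begin{Definition}[Finite level]
An \emph{$n$-equivalence} between knots $K$ and $K'$ is an isomorphism $\pi_K^{[n]}\cong\pi_{K'}^{[n]}$ which preserves $m$ and $l$. For $n\geq|\Inn X|$, two $X$-coloured knots are $n$-equivalent if they have the same colour at the base point and some $n$-equivalence identifies their homomorphisms to $\Inn X$. A weight has \emph{finite level} if, for some $n$, it takes equal values on $n$-equivalent coloured knots.
\end{Definition}

Knots that are $n$-equivalent have the same Eisermann invariants for all groups of order at most $n$. For $T=1$, the next lemma is essentially Eisermann's comparison with cocycle invariants \cite{Ei}.

\begin{Lemma}\label{level}
In Example \ref{twisted}, suppose that $T-1$ is nilpotent, and let $Y=X\times A$. For an $X$-coloured knot with base colour $x$, the homomorphism $\rho\colon\pi_K\to\Inn X$ has a unique lift $\tilde\rho\colon\pi_K\to\Inn Y$ with $\tilde\rho(m)=\ep(x,0)$, and
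\[
\tilde\rho(l)(x,0)=(x,\theta_\alpha).
\]
In particular $\theta_\alpha$ has finite level.
\end{Lemma}

\begin{proof}
Such lifts correspond to $Y$-colourings of the string knot which lie over the given colouring and have $s=0$ on the bottom arc. By \eqref{extension}, the values of $s$ on the other arcs satisfy a square linear system, with one equation for each crossing. At $T=1$ its matrix is triangular with diagonal entries $\pm1$. Since $T-1$ is nilpotent, there is a unique solution.

On a horizontal slice, add up $T^js$ over the downward strands and $-T^{j-1}s$ over the upward strands, where $j$ is the signed number of strands to the left. This total is unchanged at cups and caps. By \eqref{extension} it increases by $\pm T^j\alpha(x,y)$ on passing upwards through a crossing. The top arc therefore has $s=\theta_\alpha$. For the last assertion take $n\geq|\Inn Y|$.
\end{proof}

The same proof applies to ordinary 2-cocycles of racks, for knots with equal framings. Consequently, for any finite list of Eisermann invariants and of rack or quandle 2-cocycle invariants with finite coefficients, there is an $n$ such that all of them agree on $n$-equivalent knots with equal framings.

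\subsubsection{Cables and powers of braids}

Powers of a braid are a familiar way to compare the colourings of a periodic link with those of its quotient; compare \cite{Ch}. We combine them with cabling, which controls the order of the longitude.

\begin{Lemma}\label{power}
Let $N=N_1N_2$ be a multiple of $n!$, with $N_1$ and $N_2$ coprime. Let $K$ be a cable knot whose winding number $w$ is divisible by $N_2$. There are a knot $K'$, an $n$-equivalence between $K'$ and $K$, and an integer $b\equiv-1\pmod{N_2}$ such that
\[
[K',c']=b\,[K,c]\in\Omega(X)
\]
for all corresponding colourings $c',c$ by any quandle $X$ with $|\Inn X|\le n$.
\end{Lemma}

\begin{proof}
The knot $K$ is a $(w,q)$-curve on the boundary of a solid torus. Pushing it into the solid torus gives a curve which represents $lm^{wq}$ and is freely homotopic to the $w$-th power of the core. Thus $lm^{wq}$ and $m^{wq}$ are commuting $w$-th powers in $\pi_K$. Since $N$ divides $wN_1$, we obtain $l^{N_1}=1$ in $\pi_K^{[n]}$.

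Write $K=\widehat\beta$, where $\beta$ has $k$ strands. For each group $Q$ of order at most $n$, the braid $\beta$ induces a permutation of $Q^k$, whose fixed points are the homomorphisms $\pi_K\to Q$. By Dirichlet's theorem there is a prime $b$, larger than $k$ and than the orders of all these permutations, with
\[
b\equiv1\pmod{N_1},\qquad b\equiv-1\pmod{N_2}.
\]
Then $K'=\widehat{\beta^b}$ is a knot. Its diagram covers that of $K$, and sending each Wirtinger generator to the corresponding one defines a surjection $\pi_{K'}\to\pi_K$. One circuit of $K'$ covers $K$ exactly $b$ times, and the writhe is multiplied by $b$. Hence this surjection sends $m$ to $m$ and $l$ to $l^b$.

The braids $\beta$ and $\beta^b$ have the same fixed points on each $Q^k$. So every homomorphism $\pi_{K'}\to Q$ factors through $\pi_K$, and $\pi_{K'}^{[n]}\to\pi_K^{[n]}$ is an isomorphism. It is an $n$-equivalence because $l^b=l$ in $\pi_K^{[n]}$. The colouring $c'$ corresponding to $c$ repeats $c$ in each copy of $\beta$. By Lemma \ref{closure} the coloured braid $\beta$ equals $[K,c]\otimes1_\w$, so its $b$-th power has closure $b[K,c]$.
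\end{proof}

Let $X$ be a connected quandle of type $t$, and let $w\equiv1\pmod t$ be positive. Given a coloured closed braid $J$, replace each strand by $w$ parallel strands of the same colour. Since $\ep(x)^w=\ep(x)$, this colouring extends over the crossings and gives a coloured closed braid $J^{(w)}$.

\begin{Lemma}\label{parallel}
There is a 2-cocycle $\alpha\colon X\times X\to\Omega(X)$, depending only on $X$ and $w$, such that for every coloured closed braid $J$
\[
[J^{(w)}]=[J]+\sum_{\text{crossings of }J}\pm\,\alpha(x,y).
\]
\end{Lemma}

\begin{proof}
Fix $x_0\in X$ and let $z$ be the word $x_0^{w-1}$. By (P1), each $x^{w-1}$ is central in $\coker\de$, and all elements of $X$ are conjugate there. Hence $x^{w-1}=z$ in $\coker\de$, and we can choose morphisms $g_x\colon x^w\to xz$ in $\D_X$. Define
\[
P(x,y)=(g_x\otimes g_y)\circ B(x^w,y^w)\circ(g_{x*y}\otimes g_x)^{-1}\colon\ (x*y)\,z\,x\,z\longrightarrow x\,z\,y\,z .
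\]
Let $S(x,y)$ be obtained from the diagram of $B(xz,yz)$ by switching the crossings at which the strand $x$ passes over a bundle $z$. In $S(x,y)$ both bundles lie over the two remaining strands. The bundles are coloured $x_0$ throughout, and passing under a whole bundle changes no colour. So $S(x,y)$ has the same source and target as $P(x,y)$. By Lemma \ref{closure},
\[
P(x,y)=\alpha(x,y)\otimes S(x,y)\qquad\text{for some }\alpha(x,y)\in\Omega .
\]

Replace each crossing of $J$ with label $(x,y)$ by $P(x,y)^{\pm1}$. The morphisms $g_x$ cancel in the closure, and we obtain $[J^{(w)}]$. If we use $S(x,y)^{\pm1}$ instead, we obtain $J$ with a link of constant colour $x_0$ lying over it. Slide this link away, keeping each bundle together, so that $J$ retains its colouring. A link of constant colour is null-cobordant, since $\{x_0,x_0\}=1$. The second class is therefore $[J]$. Elements of $\Omega$ commute with strands by Proposition \ref{twocrossed}, so the two classes differ by $\sum\pm\alpha(x,y)$.

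Finally apply this formula to a single crossing with label $(x,x)$, and to the coloured words $(\sigma_1\sigma_2\sigma_1)(\sigma_2\sigma_1\sigma_2)^{-1}$. In these cases $[J]=[J^{(w)}]=0$, and we obtain \eqref{cocycle}.
\end{proof}

\subsubsection{The weights of finite level}

\begin{Theorem}\label{dichotomy}
Let $X$ be a finite connected quandle of type $t$, and let $\theta\colon\Omega(X)\to A$ be a weight with $|A|$ prime to $2t$. Then $\theta$ has finite level if and only if it agrees on all coloured knots with a 2-cocycle weight with values in $A$.
\end{Theorem}

\begin{proof}
One implication is Lemma \ref{level}. For the other, suppose that $\theta$ takes equal values on $n$-equivalent coloured knots. Write $n!\,|A|=N_1N_2$, where every prime factor of $N_1$ divides $t$ and $N_2$ is prime to $t$. Then $|A|$ divides $N_2$. Choose $w>1$ with $w\equiv1\pmod t$ and $w\equiv0\pmod{N_2}$, and take $\alpha$ from Lemma \ref{parallel}.

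Let $J$ be any coloured knot, presented as a closed braid. Insert $\sigma_1\cdots\sigma_{w-1}$ into the first bundle of $J^{(w)}$. This gives a coloured cable knot $(K,c)$ of winding number $w$. The new crossings have labels of the form $(x,x)$, so $[K,c]=[J^{(w)}]$. By Lemma \ref{power},
\[
\theta[K,c]=\theta[K',c']=b\,\theta[K,c]=-\theta[K,c].
\]
As $|A|$ is odd, $\theta[J^{(w)}]=0$. Lemma \ref{parallel} now shows that $\theta[J]$ is the weight of $J$ for the 2-cocycle $-\theta\circ\alpha$, which does not depend on $J$.
\end{proof}

If $|A|$ is only assumed prime to $t$, the same proof shows that $2\theta$ is a 2-cocycle weight on knots whenever $\theta$ has finite level. The assumption involving $t$ cannot be dropped.

\begin{Example}
Let $p=2k+1$ be prime. Let $V=\Fp^3$ have basis $e_1,e_2,e_3$, and put
\[
Te_1=-e_1,\qquad Te_2=-e_2,\qquad Te_3=-e_3-e_1 .
\]
Then $X=V$, with $x*y=x+T(y-x)$, is a connected quandle of type $2p$, and $\Inn X=V\rtimes\langle T\rangle$. Let $Y$ be the group $V\times\Lambda^2V$ with product $(x,s)(y,s')=(x+y,s+s'+x\wedge y)$. The map $T$ acts on $Y$, and $g*h=g\,T(g^{-1}h)$ is a quandle operation of the form \eqref{extension}, with $A=\Lambda^2V$ and $\Inn Y\subset Y\rtimes\langle T\rangle$. On $A$ the map $T-1$ is nilpotent. The resulting weight $\theta$ has finite level, by Lemma \ref{level}.

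Take a knot $K$ with a genus one Seifert surface and Seifert matrix $W=\left(\begin{smallmatrix}0&k+1\\k&0\end{smallmatrix}\right)$. Its longitude is a commutator $l=[a_1,a_2]$ of the push-offs of two generating loops on the surface. Modulo $p$, the matrix $W+W^{\top}$ vanishes and $W$ is invertible. So if we reduce the Alexander module modulo $p$ and let the meridian act as $-1$, we obtain $\Fp^2$ with basis $a_1,a_2$. This gives $\rho\colon\pi_K\to\Inn X$ with $\rho(m)=T$ and $\rho(a_i)=e_i$. As $\rho(l)=1$, it is a colouring of $K$ with base colour $0$. Computing the commutator in $Y$, Lemma \ref{level} gives $\theta=2\,e_1\wedge e_2\neq0$.

On the other hand, every 2-cocycle weight vanishes on this coloured knot. Indeed, let $Y'$ be the quandle \eqref{extension} of an ordinary 2-cocycle. Then $\ep(x,s)$ does not depend on $s$, so $\Inn Y'\to\Inn X$ is a central extension. Commutators of lifts define a $T$-invariant bi-additive form $\lambda$ on $V$. From $\lambda(e_3,e_2)=\lambda(Te_3,Te_2)=\lambda(e_3+e_1,e_2)$ we get $\lambda(e_1,e_2)=0$. The lifted longitude is therefore trivial, and so is the weight.
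\end{Example}

\subsection{A Reidemeister pair beyond every finite list of Eisermann invariants}\label{separation}

Theorem \ref{dichotomy} concerns the individual terms of the state sum. We now give an example in which the additional information survives the summation.

Let $X$ be the quandle of the six transpositions in $S_4$, under conjugation. For an $X$-coloured link $K$, the composite $\pi_1(S^3\setminus K)\to S_4\to S_3$ sends meridians to transpositions. Its restriction to the preimage of $A_3\cong\Z/3$ defines a class $u\in H^1(\Sigma_K;\Z/3)$, up to sign, where $\Sigma_K$ is the double branched cover. Let $\mathfrak b$ be the Bockstein homomorphism, and put
\[
\theta[K,c]=\langle u\cup\mathfrak bu,[\Sigma_K]\rangle\in\Z/3 .
\]
This Dijkgraaf--Witten weight is studied in \cite{HN,Ka,No2}. It is well defined on $\Omega(X)$. A coloured cobordism traces out an oriented surface in $S^3\times[0,1]$, and the representation extends over the complement of this surface. So $u$ extends over its double branched cover, and the values at the two ends agree. The value is additive under split union, since the double branched cover of a split union is $\Sigma_K\mathbin\#\Sigma_{K'}\mathbin\#(S^1\times S^2)$.

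Let $\Phi$ be an unframed Reidemeister pair realising $\theta$, as in Theorem \ref{main}(c), and let $x=(12)$. Regarding a knot $K$ as a string knot, put $I(K)=\langle x|I_\Phi(K)|x\rangle\in\Z[\Z/3]$.

\begin{Theorem}\label{strict}
For all $n$ and $r$ there are pairwise $n$-equivalent knots $K_0,\dots,K_r$ such that the values $I(K_0),\dots,I(K_r)$ are distinct. In particular, the invariant of this one pair $\Phi$ is not determined by any finite list of Eisermann invariants and of rack or quandle 2-cocycle invariants with finite coefficients.
\end{Theorem}

\begin{proof}
We may assume $n\geq24$. Write $n!=N_1N_2$, with $N_1$ a power of $2$ and $N_2$ odd. Let $K$ be the $(N_2,1)$-cable of a trefoil. Its Alexander polynomial is $s^{2N_2}-s^{N_2}+1$, which takes the value $3$ at $s=-1$. Hence $H_1(\Sigma_K)=\Z/3$. For the two non-zero classes $\pm u$ we have $\mathfrak bu\neq0$, so by Poincar\'e duality they give the same generator $\tau$ of $\Z/3$. We write this group multiplicatively.

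Since $X$ is a union of orbits, $I(K)$ is a sum over the $X$-colourings with base colour $x$. If $u=0$, all colours lie in $\{(12),(34)\}$. These commute, so the colouring is constant. Let $a$ be the number of non-constant colourings. Each of the two copies of $S_3$ containing $x$ supplies two of them, as non-constant Fox 3-colourings, so $a\geq4$. With $K'$ as in Lemma \ref{power}, we have
\[
I(K)=1+a\tau,\qquad I(K')=1+a\tau^{-1}.
\]

Let $K_i$ be the connected sum of $i$ copies of $K$ and $r-i$ copies of $K'$. The group of a connected sum is the amalgamated product along the meridian, and its longitude is the product of the longitudes. Its homomorphisms to groups of order at most $n$ are thus read from the groups $\pi^{[n]}$ of the summands. It follows that connected sum respects $n$-equivalence, and the $K_i$ are pairwise $n$-equivalent.

The map $\ep$ is injective on $X$, so the two ends of an $X$-coloured string knot have the same colour. Hence $I$ is multiplicative, and
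\[
I(K_i)=(1+a\tau)^i(1+a\tau^{-1})^{r-i}.
\]
Send $\tau$ to $\zeta=e^{2\pi\sqrt{-1}/3}$. If two of these values were equal, $(1+a\zeta)/(1+a\bar\zeta)$ would be a root of unity in $\mathbb Q(\zeta)$, hence a sixth root of unity. The argument of $1+a\zeta$ would then be a multiple of $\pi/6$. But for $a>2$ this argument lies strictly between $\pi/2$ and $2\pi/3$.

The last assertion follows from Lemma \ref{level} and the remark after it.
\end{proof}

\end{document}
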